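\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Representation Theorem for Finite State
Backward Stochastic Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Elliott showed that, in discrete time with finitely many states, the
translation invariant nonlinear expectations are exactly those given by Backward
Stochastic Difference Equations whose drivers are balanced, normalised and
independent of $Y$. We give a short proof of this result in its full generality,
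with vector values and with monotonicity required only on given sets of terminal
conditions. The balance condition is shown to be a one-step minimum principle for
the difference of two solutions. Both implications follow directly, with no
comparison theorem and no change of measure. Brief proofs of the accompanying
existence and comparison theorems are also given.
\end{abstract}

\section{Introduction}

Backward Stochastic Differential Equations (BSDEs) are a standard source of time
consistent nonlinear expectations. Given a Brownian motion $W$, a driver $F$ and
a terminal condition $Q$, one solves
\[Y_t = Q + \int_t^T F(\omega,u,Y_u,Z_u)\,du - \int_t^T Z_u\,dW_u\]
and regards $Y_t$ as a conditional expectation of $Q$. Coquet, Hu, M\'emin and
Peng \cite{CHMP} proved that every translation invariant nonlinear expectation
satisfying a domination condition arises in this way.

In \cite{CE10}, Cohen and Elliott develop the corresponding theory in discrete
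time with finitely many states. It leads up to a representation theorem
\cite[Thm 6.1]{CE10}, which needs no domination and identifies exactly which
drivers occur. Their proof passes through a martingale representation theorem, an
existence theorem, a comparison theorem and a strict comparison theorem. The
theory is extended to infinitely many states in \cite{CE11}. Fukasawa, Sato and
Sekine \cite[Sec.~2.9]{FSS} treat scalar equations on a lattice, and again obtain
monotonicity from a comparison theorem. Allan and Cohen \cite[Prop.~2.2]{AC} take
another route to comparing scalar solutions, using the balance condition on the
driver to construct an equivalent measure.

The purpose of this paper is to prove the representation theorem directly. Let
$D$ be the difference of two solutions. On adding $E[D_{t+1}|\F_t]$ to both sides
of the balance condition, the driver and the martingale term disappear, and what
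remains is that \emph{$D_t$ is at least the smallest value which $D_{t+1}$ can
take}. Iterating this statement gives monotonicity, strictness included.
Conversely, the statement is itself an instance of monotonicity. The other
properties of a nonlinear expectation all come from one commutation identity.

The simplification lies in using this equivalence for both directions; the
remaining ingredients are known. Lemma \ref{lem:coord} is the one-step form of
the martingale representation of Elliott and Yang \cite{EY}. Writing a time
consistent operator as a composition of one-step maps is the point of view of
Cheridito and Kupper \cite{CK}. Translating one function until it lies below
another is the device of Crandall and Tartar \cite{CT}, and the translation used
in our proof that 1 implies 2 is the one chosen in \cite{CE10}.

Section \ref{sec:dyn} sets out the notation. Sections \ref{sec:exist} and
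\ref{sec:comp} prove the existence and comparison theorems of \cite{CE10} by
condensing the original arguments. The representation theorem is proved in
Section \ref{sec:rep}, which depends only on Section \ref{sec:dyn} and may be
read straight after it. No result from the literature is used in any proof.

\section{Dynamics}\label{sec:dyn}

Let $X_0,\dots,X_T$ be a process with values in the standard basis
$\{e_1,\dots,e_N\}$ of $\R^N$, let $\{\F_t\}$ be the filtration it generates, and
put $M_{t+1}=X_{t+1}-E[X_{t+1}|\F_t]$. We identify $\Omega$ with the finite set
of paths of positive probability, so that `almost surely' means `everywhere' and
every random variable is bounded. Write $L_t$ for the space of $\F_t$-measurable
random variables with values in $\R^K$. The $i$th component of a vector $\xi$ is
denoted by $e_i^*\xi$, and vectors are ordered componentwise.

A \emph{driver} is an $\R^K$ valued function $F(\omega,t,y,z)$, defined for
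$t<T$, $y\in\R^K$ and $z\in\R^{K\times N}$, which is $\F_t$-measurable in
$\omega$. We suppress $\omega$, and assume no regularity in $(y,z)$. A solution
of the BSDE with driver $F$ and terminal condition $Q\in L_T$ is an adapted pair
$(Y,Z)$ such that
\[Y_t-\sum_{t\le u<T}F(u,Y_u,Z_u)+\sum_{t\le u<T}Z_uM_{u+1}=Q,
\qquad 0\le t\le T.\]
Equivalently, $Y_T=Q$ and
\begin{equation}\label{eq:step}
Y_{t+1}=Y_t-F(t,Y_t,Z_t)+Z_tM_{t+1},\qquad 0\le t<T.
\end{equation}
We call $F$ \emph{invariant} if $F(t,Y,Z)=F(t,Y,Z')$ whenever $Y$, $Z$, $Z'$ are
$\F_t$-measurable and $ZM_{t+1}=Z'M_{t+1}$. (The last relation is written
$Z\sim_{M_{t+1}}Z'$ in \cite{CE10}.)

\begin{lemma}\label{lem:coord}
Every $\xi\in L_{t+1}$ has the form $\xi=c+ZM_{t+1}$ with $c$ and $Z$ both
$\F_t$-measurable. The two summands are determined by $\xi$.
\end{lemma}
\begin{proof}
Write $\xi=g(X_0,\dots,X_{t+1})$, with $g=0$ on impossible paths, and let the
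$j$th column of $Z$ be $g(X_0,\dots,X_t,e_j)$. Then
$\xi=ZX_{t+1}=ZE[X_{t+1}|\F_t]+ZM_{t+1}$. In any decomposition of the stated
form, $c=E[\xi|\F_t]$.
\end{proof}

\begin{definition}
For $\xi\in L_{t+1}$, the \textbf{conditional minimum} $m_t(\xi)\in L_t$ is
obtained by minimising each component of $\xi$ over each atom of $\F_t$.
\end{definition}

Thus $m_t(\xi)\le\xi$, we have $m_t(\xi)\ge0$ when $\xi\ge0$, and
$m_t(c+\xi)=c+m_t(\xi)$ for $c\in L_t$. The minimum appearing in the hypotheses
of \cite{CE10} is
\[\min_{j:\,\mathbb{P}(X_{t+1}=e_j|\F_t)>0} e_i^*Z\bigl(e_j-E[X_{t+1}|\F_t]\bigr)
= e_i^*m_t(ZM_{t+1}).\]

Given two solutions $(Y^1,Z^1)$ and $(Y^2,Z^2)$, we shall always write
\[D_t=Y^1_t-Y^2_t,\qquad \Delta_{t+1}=(Z^1_t-Z^2_t)M_{t+1}.\]
By (\ref{eq:step}), $\Delta_{t+1}=D_{t+1}-E[D_{t+1}|\F_t]$. Hence, for
$A\in\F_t$,
\begin{equation}\label{eq:flat}
e_i^*\Delta_{t+1}=0\text{ on }A
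\quad\Longleftrightarrow\quad
e_i^*D_{t+1}=e_i^*m_t(D_{t+1})\text{ on }A,
\end{equation}
as each side says that $e_i^*D_{t+1}$ is constant on every atom of $\F_t$ in $A$.

\section{Existence and Uniqueness}\label{sec:exist}

Solving the equation amounts to reading off the two summands of Lemma
\ref{lem:coord}. This gives \cite[Thm 3.2]{CE10}.

\begin{theorem}\label{thm:exist}
Let $F$ be invariant, and let $y\mapsto y-F(\omega,t,y,z)$ be a bijection of
$\R^K$ for all $\omega,t,z$. Then the BSDE has a solution for every $Q\in L_T$,
and the variables $Y_t$ and $Z_tM_{t+1}$ are unique.
\end{theorem}
\begin{proof}
Given $Y_{t+1}=c+ZM_{t+1}$, Lemma \ref{lem:coord} and invariance show that
(\ref{eq:step}) holds if and only if $Z_tM_{t+1}=ZM_{t+1}$ and
$Y_t-F(t,Y_t,Z)=c$. The last equation has exactly one solution on each atom of
$\F_t$. Now work backwards from $Y_T=Q$.
\end{proof}

\section{A Comparison Theorem}\label{sec:comp}

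Let $(Y^k,Z^k)$ solve the BSDE with driver $F^k$ and terminal condition $Q^k$,
for $k=1,2$. The hypotheses of \cite[Thm 4.1, Cor.~4.1.1]{CE10} concern the three
quantities
\begin{align*}
\alpha_t&=F^1(t,Y^2_t,Z^2_t)-F^2(t,Y^2_t,Z^2_t),\\
\beta_t&=F^1(t,Y^2_t,Z^1_t)-F^1(t,Y^2_t,Z^2_t)-m_t(\Delta_{t+1}),\\
\gamma_t&=D_t-F^1(t,Y^1_t,Z^1_t)+F^1(t,Y^2_t,Z^1_t).
\end{align*}

\begin{theorem}\label{thm:comp}
Suppose that $Q^1\ge Q^2$ and that, for each $t<T$, we have $\alpha_t\ge0$ and
$\beta_t\ge0$, and $\gamma_t\ge0$ implies $D_t\ge0$. Then $Y^1\ge Y^2$.

Suppose further that, for all $t$ and $i$, $e_i^*\Delta_{t+1}$ vanishes wherever
$e_i^*\beta_t$ does. If $D_s=0$ on some $A\in\F_s$, then $\alpha_t$,
$\Delta_{t+1}$ and $D_{t+1}$ vanish on $A$ for $s\le t<T$. In particular,
$Q^1=Q^2$ on $A$.
\end{theorem}
\begin{proof}
Subtracting the two equations (\ref{eq:step}) and applying $m_t$ gives
\[\gamma_t=\alpha_t+\beta_t+m_t(D_{t+1}).\]
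So $D_{t+1}\ge0$ implies $\gamma_t\ge0$, and hence $D_t\ge0$. This proves the
first claim by backward induction. If $D_t=0$ on $A\in\F_t$, then $\gamma_t=0$ on
$A$, so the three nonnegative terms on the right vanish there. Then
$\Delta_{t+1}=0$ on $A$, and (\ref{eq:flat}) gives $D_{t+1}=m_t(D_{t+1})=0$ on
$A$. Forward induction from $s$ completes the proof.
\end{proof}

\section{Representing Nonlinear Expectations}\label{sec:rep}

Fix sets $\Q_t\subseteq L_T$ for $0\le t\le T$. The next definition is that of
\cite{CE10}, which follows Peng \cite{Peng}. We abbreviate $\E(Q|\F_t)$ to
$\E_tQ$.

\begin{definition}\label{def:exp}
A family of maps $\E_t:L_T\to L_t$, $0\le t\le T$, is an $\F_t$-consistent
\textbf{nonlinear expectation} for $\{\Q_t\}$ if it has the following properties.
\begin{enumerate}[(i)]
\item If $Q^1,Q^2\in\Q_t$ and $Q^1\ge Q^2$, then $\E_tQ^1\ge\E_tQ^2$, and, for
each $i$, $e_i^*\E_tQ^1=e_i^*\E_tQ^2$ only if $e_i^*Q^1=e_i^*Q^2$.
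\item $\E_tq=q$ for $q\in L_t$.
\item $\E_s\E_t=\E_s$ for $s\le t$.
\item $\E_t(I_AQ)=I_A\E_tQ$ for $A\in\F_t$ and $Q\in L_T$.
\end{enumerate}
It is \textbf{translation invariant} if $\E_t(Q+q)=\E_tQ+q$ for all $Q\in L_T$
and $q\in L_t$.
\end{definition}

Let $F=F(t,z)$ be an invariant driver which does not depend on $y$. By Lemma
\ref{lem:coord}, we may define $G_t:L_{t+1}\to L_t$ by
\[G_t(c+ZM_{t+1})=c+F(t,Z).\]
Equation (\ref{eq:step}) says that, for some $c\in L_t$,
\begin{equation}\label{eq:pair}
Y_{t+1}=c+Z_tM_{t+1},\qquad Y_t=c+F(t,Z_t).
\end{equation}
The BSDE therefore has a solution for every $Q$, and
$Y_t=G_t\cdots G_{T-1}Q$, the empty composition being the identity.

\begin{definition}\label{def:bal}
An invariant driver $F(t,z)$ is \textbf{balanced} on $\{\Q_t\}$ if, for all $t<T$
and $Q^1,Q^2\in\Q_t$, the corresponding solutions satisfy
\begin{equation}\label{eq:B}
\begin{gathered}
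F(t,Z^1_t)-F(t,Z^2_t)\ge m_t(\Delta_{t+1}),\\
\text{with equal $i$th components only if }e_i^*\Delta_{t+1}=0.
\end{gathered}\tag{B}
\end{equation}
\end{definition}

The definition in \cite{CE10} also asks that $y\mapsto y-F(t,y,z)$ be bijective
and reflect the order along these solutions. Here this map is a translation, so
both requirements hold automatically. The following observation takes the place
of the comparison theorem.

\begin{lemma}[Minimum Principle]\label{lem:min}
For two solutions with the same driver $F(t,z)$, condition \eqref{eq:B} is
equivalent to
\begin{equation}\label{eq:M}
\begin{gathered}
D_t\ge m_t(D_{t+1}),\\
\text{with equal $i$th components only if }e_i^*D_{t+1}=e_i^*m_t(D_{t+1}).
\end{gathered}\tag{M}
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq:pair}), $D_{t+1}=c+\Delta_{t+1}$ and $D_t=c+F(t,Z^1_t)-F(t,Z^2_t)$
for some $c\in L_t$. Add $c$ to both sides of the inequality in \eqref{eq:B}, and
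use (\ref{eq:flat}).
\end{proof}

\begin{theorem}[Cohen and Elliott]\label{thm:main}
Let $\E_t:L_T\to L_t$, $0\le t\le T$, be any maps. Suppose that, for each $t<T$,
\begin{enumerate}[(a)]
\item $\Q_t\subseteq\Q_{t+1}$,
\item $\E_{t+1}Q+q\in\Q_t$ whenever $Q\in\Q_t$ and $q\in L_t$.
\end{enumerate}
Then statements 1 and 2 below are equivalent.
\begin{enumerate}
\item $\E$ is a translation invariant, $\F_t$-consistent nonlinear expectation
for $\{\Q_t\}$.
\item There is a driver $F$, independent of $y$, balanced on $\{\Q_t\}$ and
normalised by $F(t,0)=0$, such that, for every $Q\in L_T$, the BSDE with driver
$F$ and terminal condition $Q$ has solution $Y_t=\E_tQ$.
\end{enumerate}
When they hold, the driver is given, for all $\F_t$-measurable $Z$, by
\begin{equation}\label{eq:driver}
F(t,Z)=\E_t(ZM_{t+1}).
\end{equation}
\end{theorem}

\begin{proof}[Proof that 2 implies 1]
We have $\E_t=G_t\cdots G_{T-1}$. Fix $A\in\F_t$ and $q\in L_t$. For $u\ge t$,
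the map $\xi\mapsto I_A\xi+q$ sends $c+ZM_{u+1}$ to $(I_Ac+q)+(I_AZ)M_{u+1}$, and
$F(u,I_AZ)=I_AF(u,Z)$ because $F(u,0)=0$. So this map commutes with each $G_u$,
and
\[\E_t(I_AQ+q)=I_A\E_tQ+q.\]
The cases $A=\emptyset$, $q=0$ and $A=\Omega$ are, respectively, (ii), (iv) and
translation invariance. Property (iii) follows from (ii), as
$\E_s=G_s\cdots G_{t-1}\E_t$. So does (\ref{eq:driver}), as $\E_t=G_t\E_{t+1}$
agrees with $G_t$ on $L_{t+1}$.

For (i), take $Q^1\ge Q^2$ in $\Q_t$. By (a) and Lemma \ref{lem:min},
\eqref{eq:M} holds at every time $u$ with $t\le u<T$. Working backwards from
$D_T\ge0$, we obtain
\[D_u\ge m_u(D_{u+1})\ge0,\qquad t\le u<T.\]
If $e_i^*D_u=0$, both inequalities are equalities in the $i$th component, and
\eqref{eq:M} gives $e_i^*D_{u+1}=0$. Hence $e_i^*D_t=0$ forces $e_i^*D_T=0$.
\end{proof}

\begin{proof}[Proof that 1 implies 2]
For deterministic $z$, set $F(t,z)=\E_t(zM_{t+1})$. Applying (iv) on each atom of
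$\F_t$, where $Z$ is constant, gives (\ref{eq:driver}). Thus $F$ is invariant,
and $F(t,0)=0$ by (ii). By translation invariance, $\E_t$ agrees with $G_t$ on
$L_{t+1}$, so (iii) gives $\E_t=G_t\E_{t+1}$. Since $\E_T$ is the identity,
$Y_t=\E_tQ$ solves the BSDE.

Finally, take $Q^1,Q^2\in\Q_t$ with $t<T$. Both sides of
\[Y^1_{t+1}\ge Y^2_{t+1}+m_t(D_{t+1})\]
lie in $\Q_t$ by (b), and $\E_t$ sends them to $Y^1_t$ and
$Y^2_t+m_t(D_{t+1})$. Property (i) for this pair is exactly \eqref{eq:M}. By
Lemma \ref{lem:min}, $F$ is balanced.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm 6.1]{CE10}. There it is assumed that
$\Q_t+L_t\subseteq\Q_t$ and that $\E$ is `dynamically monotone', which includes
$\Q_s\subseteq\Q_t$ and $\E_t\Q_s\subseteq\Q_s$ for $s\le t$. These assumptions
imply (a) and (b). We used only (a) to show that 2 implies 1, and only (b) for
the converse.
\end{remark}

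\begin{remark}
As in the proof in \cite{CE10}, the equality clauses of (i) and \eqref{eq:B}
refer to equality of random variables. One may instead read both locally,
requiring that equality on any $A\in\F_t$ yield the conclusion on $A$. Lemma
\ref{lem:min} and Theorem \ref{thm:main} then hold with the same proofs, after
adding `on $A$' to each equality of $i$th components. If $\Q_t=L_T$ for all $t$,
the two readings define the same nonlinear expectations, as is seen by applying
(i) to $I_AQ^1$ and $I_AQ^2$ and using (iv).
\end{remark}

For general $\{\Q_t\}$, the same reading must be used on both sides of the
theorem, as the following example shows.

\begin{example}
Let $K=T=1$, and let $X_0,X_1$ be independent and uniform on $\{e_1,e_2\}$. Let
$\E_1$ be the identity, and let $\E_0Q$ equal $m_0(Q)$ on $\{X_0=e_1\}$ and
$E[Q|\F_0]$ on $\{X_0=e_2\}$. Put $\xi=I_{\{X_1=e_1\}}$,
$\Q_0=L_0\cup(\xi+L_0)$ and $\Q_1=L_1$. These maps are monotone and translation
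invariant, and (a), (b) and (ii)--(iv) hold.

If $Q^1\ge Q^2$ are distinct elements of $\Q_0$, their difference either lies in
$L_0$ or is nonconstant on $\{X_0=e_2\}$. In both cases $\E_0Q^1\ne\E_0Q^2$, so
(i) holds. However, for $Q^1=\xi$ and $Q^2=0$ we have $D_0=m_0(D_1)$ on
$\{X_0=e_1\}$, where $D_1$ is not constant. So the local form of \eqref{eq:M},
and hence of \eqref{eq:B}, fails.
\end{example}

\end{document}
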